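\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\let\ve=\varepsilon
\let\wh=\widehat
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LQ}{\mathsf{Q}}
\newcommand{\re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[The error term in the fourth moment]{The error term in the fourth moment of Dirichlet $L$-functions for almost all prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11F66}
\keywords{fourth moment; Dirichlet $L$-function; square-root cancellation; spectral large sieve}

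\begin{abstract}
We study the fourth moment of Dirichlet $L$-functions over $0\le t\le T$ and the primitive characters modulo a prime $q$. For each $T\le Q^{5/2}$, its error term is shown to be $O(Q^\ve(1+T/Q)^{2/3})$ in mean square over $q\asymp Q$. This gives the conjectured square-root error term for almost all primes $q\asymp T$. With a smoothed cutoff we obtain the conjectured error for every $1\le T\le Q$. We also prove that the conjecture for small $T$ implies the Lindel\"of-on-average bound for the sixth moment of central $L$-values of level one cusp forms, and that a band-limited version of it is equivalent to that bound.
\end{abstract}
\maketitle

\section{Introduction}

The conjectures of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predict the main terms of a moment of $L$-functions, and an error term of about the square root of the size of the family. For the fourth moments considered here the main terms are known, while the error terms remain far from this prediction. Following Heath-Brown \cite{HB79}, Zavorotnyi \cite{Zav} proved
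\begin{equation}\label{zav}
\int_0^T|\zeta(\tfrac12+it)|^4dt=TP_4(\log T)+O(T^{\frac23+\ve})
\end{equation}
with a quartic polynomial $P_4$. Ivi\'c and Motohashi \cite{IM} obtained the predicted exponent $\frac12$ in mean square over $T$.

For Dirichlet $L$-functions, put
\[
M(t,q)=\frac1{\varphi^*(q)}\sideset{}{^*}\sum_{\chi\bmod q}|L(\tfrac12+it,\chi)|^4 ,
\]
the average over the primitive characters. Young \cite{You} evaluated $M(0,q)$ with a power saving for prime $q$, and Blomer, Fouvry, Kowalski, Michel and Mili\'cevi\'c \cite{BFKMM} sharpened his estimate. Let $P(t,q)$ be the predicted main term for $M(t,q)$, recalled in Section \ref{secP}, and set
\[
\E(T,q)=\int_0^T\big(M(t,q)-P(t,q)\big)dt,\qquad T_1=T+1.
\]
For this family the prediction takes the following form \cite[Conjecture 1.2]{Wu}.

\begin{conjecture}\label{conj}
For $q\not\equiv2\pmod 4$ and $T>0$, one has $\E(T,q)\ll T_1^{\frac12+\ve}q^{-\frac12+\ve}$.
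\end{conjecture}

Wu \cite[Theorem 1.3]{Wu} saved a power of $q$ and of $T$ at once, by proving
\begin{equation}\label{wu}
\E(T,q)\ll T_1(qT_1)^\ve\min\Big\{T_1^{\frac{11}7}q^{-\frac1{14}+\frac37\theta},\ T_1^{-\frac1{16}}\Big\},\qquad\theta=\tfrac7{64}.
\end{equation}
When $q$ is prime and $T=q$, the refinement \cite[Theorem 1.4]{Wu} gives an error $O(q^{7/8+\ve})$, whereas Conjecture \ref{conj} predicts $O(q^\ve)$. We prove this prediction for almost all primes.

From now on $q$ is an odd prime. For $Q\ge3$ we write
\[
\|F\|_Q=\Big(\frac1{\pi(2Q)-\pi(Q)}\sum_{Q<q\le2Q}|F(q)|^2\Big)^{\frac12}.
\]

\begin{theorem}\label{thmsharp}
Uniformly for $0<T\le Q^{5/2}$, we have
\[
\|\E(T,\cdot)\|_Q\ll Q^\ve\Big(1+\frac TQ\Big)^{\frac23}.
\]
In particular, for each $T\asymp Q$, the bound in Conjecture \ref{conj} holds for all but $O(Q^{1-\ve})$ primes $q\in(Q,2Q]$.
\end{theorem}

The height $T$ is not averaged here, and the cutoff is sharp. Below $T=Q$ we obtain the conjectured error after smoothing the cutoff on the unit scale. For an even Schwartz function $\Phi$, let $\wh\Phi(\xi)=\int_\R\Phi(t)e^{-it\xi}dt$ and
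\begin{equation}\label{EPhi}
\E(\Phi,q)=\int_\R\big(M(t,q)-P(t,q)\big)\Phi(t)dt=-2\int_0^\infty\Phi'(T)\E(T,q)dT.
\end{equation}
Fix an even Schwartz function $\phi\ge0$ of integral $1$ with $\wh\phi$ supported in $[-1,1]$. For $1\le G\le T$ define
\[
\Phi_{T,G}(t)=\frac1G\int_{-T}^T\phi\Big(\frac{t-u}G\Big)du,\qquad\text{so that}\qquad
\wh\Phi_{T,G}(\xi)=\frac{2\sin T\xi}{\xi}\,\wh\phi(G\xi).
\]

\begin{theorem}\label{thmsmooth}
Uniformly for $1\le T\le Q$, we have $\|\E(\Phi_{T,1},\cdot)\|_Q\ll T^{\frac12}Q^{-\frac12+\ve}$.
\end{theorem}

Our last theorem identifies an obstacle to removing the smoothing when $T$ is small. Let $f$ run over the Hecke cusp forms for $SL_2(\mathbb Z)$. Put $t_f=2+|r|$ for a Maass form of eigenvalue $\frac14+r^2$, and $t_f=k$ for a holomorphic form of weight $2k$. Let $\kappa$ be the least non-negative number such that
\[
\sum_{t_f\le K}L(\tfrac12,f)^6\ll K^{2+\kappa+\ve}.
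\]
The Lindel\"of hypothesis predicts $\kappa=0$. This is an open problem; see \cite{Kha} for work on the fifth moment. For $X\ge2$ and $T\ge1$, let $\B(X,T)$ be the set of real even Schwartz functions with
\[
|\Phi(t)|\le(1+|t|/T)^{-30},\qquad \wh\Phi(\xi)=0\ \text{ for }|\xi|\ge2\log X.
\]

\begin{theorem}\label{thmsixth}
Let $\Delta_\lambda(Q)$ be the supremum of $\|\E(\Phi,\cdot)\|_Q$ over $\Phi\in\B(Q^\lambda,1)$. For $0<\lambda\le\frac12$ we have
\[
\limsup_{Q\to\infty}\frac{\log\Delta_\lambda(Q)}{\log Q}\le-\frac12+\frac{\kappa\lambda}2.
\]
There is an absolute constant $\lambda_0>0$ such that equality holds for $0<\lambda\le\lambda_0$.
\end{theorem}

Thus, for any fixed $\lambda\in(0,\frac12]$, the bound $\Delta_\lambda(Q)\ll Q^{-1/2+\ve}$ is equivalent to $\kappa=0$.

\begin{corollary}\label{cor}
If $\|\E(T,\cdot)\|_Q\ll T_1^{B}Q^{-\frac12+\ve}$ for some fixed $B$ and all $T$ and $Q$, then $\kappa=0$. In particular, Conjecture \ref{conj} implies $\kappa=0$.
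\end{corollary}

The three theorems are unconditional, but they fall short of Conjecture \ref{conj}. They give no new bound for a prescribed modulus, and with a sharp cutoff they reach the conjectured error only for $T=Q^{1+o(1)}$. We do not prove that $\kappa=0$.

\subsection{Sketch of the proofs}
Motohashi \cite{Mot97} expressed the fourth moment of $\zeta$ through cubes of central values of level one $L$-functions. Averaging over the characters modulo $q$ multiplies the contribution of a form $f$ by about $q^{-1/2}\lambda_f(q)$. This structure underlies \cite{You}, and related reciprocity formulae are in \cite{BHKM,Nel}. We derive a version that is uniform in the height and the bandwidth from Motohashi's work on the additive divisor problem \cite{Mot94}. The polar terms need not be computed, since \eqref{wu} identifies them.

In this formula the modulus appears as the index of a Hecke eigenvalue, so the spectral large sieve applies to the mean square over $q$. The Ramanujan conjecture then plays no part. A direct application requires the sixth moment. For Theorems \ref{thmsharp} and \ref{thmsmooth} we avoid it by dualizing and taking the fourth moment of the dual polynomial, a use of H\"older's inequality familiar from \cite{You}. For Theorem \ref{thmsixth} we use a log-free zero density estimate to reverse the large sieve inequality over the primes.

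\subsection{A spectral formula and its mean square}\label{secspec}
We treat cusp forms and Eisenstein series together. For $r\in\R$, the Eisenstein series $f=E_r$ has $\lambda_f(n)=\sum_{ab=n}(a/b)^{ir}$, $L(w,f)=\zeta(w+ir)\zeta(w-ir)$ and $t_f=2+|r|$. Write
\[
\int F(f)\,df=\sum_{f\ \mathrm{cuspidal}}\omega_fF(f)+\frac1\pi\int_\R\frac{F(E_r)}{|\zeta(1+2ir)|^2}dr,
\]
where $\omega_f$ is the harmonic weight in Lemma \ref{lemMot}. It is a positive constant multiple of $1/L(1,\mathrm{sym}^2f)$, the constant depending only on whether $f$ is holomorphic.

Let $\LQ_\nu$ be the Legendre function of the second kind. For $f$ of weight $2k$ put $\K_f(\rho)=\LQ_{k-1}(\cosh\rho)$. For a Maass form or Eisenstein series with parameter $r$ put
\[
\K_f(\rho)=\K_r(\rho)=\frac12\sum_\pm\Big(1\pm\frac i{\sinh\pi r}\Big)\LQ_{-\frac12\pm ir}(\cosh\rho).
\]
With $\xi(\rho)=2\log\coth(\rho/2)$, define
\[
h(f)=\int_0^\infty\K_f(\rho)\wh\Phi(\xi(\rho))d\rho,\qquad
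S_\Phi(n)=\int\lambda_f(n)L(\tfrac12,f)^3h(f)\,df.
\]

\begin{theorem}\label{thmformula}
For $\Phi\in\B(X,T)$ we have
\begin{equation}\label{formula}
\frac{q-2}{q-1}\,\E(\Phi,q)=q^{-\frac12}S_\Phi(q)-q^{-1}S_\Phi(1)+O\big(XTq^{-1}(qXT)^\ve\big).
\end{equation}
For $\Phi=\Phi_{T,G}$ with $1\le G\le T\le q^{200}$, the formula also holds with the error term
\begin{equation}\label{refined}
O\big((G+Tq^{-\frac32})q^\ve\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thmS}
For $\Phi=\Phi_{T,G}$ with $1\le G\le T$, we have
\[
\|S_\Phi\|_Q\ll(QT)^\ve T^{\frac12}\Big(1+\frac T{GQ}\Big)^{\frac12},\qquad
\int|L(\tfrac12,f)^3h(f)|\,df\ll T^{1+\ve}G^{-\frac12}.
\]
\end{theorem}

\subsection{Proof of Theorems \ref{thmsharp} and \ref{thmsmooth} from the spectral formula}
By Theorem \ref{thmS}, for $\Phi=\Phi_{T,G}$ the two spectral terms in \eqref{formula} have norm
\begin{equation}\label{specnorm}
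\ll(QT)^\ve\big(T^{\frac12}Q^{-\frac12}+TG^{-\frac12}Q^{-1}\big).
\end{equation}
The function $\Phi_{T,G}$ is a bounded multiple of a member of $\B(2,T)$. Taking $G=1$ in \eqref{formula} and \eqref{specnorm} proves Theorem \ref{thmsmooth}.

For Theorem \ref{thmsharp}, take $G=(1+T/Q)^{2/3}$ and $T_\pm=T\pm GQ^\ve$. Put $\Phi_\pm=\Phi_{T_\pm,G}$, except that $\Phi_-=0$ if $T_-<G$. The rapid decay of $\phi$ gives
\[
\Phi_-(t)-\psi(t)\le\mathbf 1_{[-T,T]}(t)\le\Phi_+(t)+\psi(t),\qquad\psi(t)\ll_\ve Q^{-20}(1+|t|)^{-4}.
\]
Now $M(t,q)$ is even, non-negative and $O(q^2(1+|t|)^2)$, while $P(t,q)\ll(q+q|t|)^\ve$. Hence
\[
|\E(T,q)|\le|\E(\Phi_+,q)|+|\E(\Phi_-,q)|+O(GQ^{2\ve}).
\]
For this $G$ and $T\le Q^{5/2}$, both \eqref{refined} and \eqref{specnorm}, with $T_\pm$ in place of $T$, are $\ll GQ^{O(\ve)}$. This proves the bound in Theorem \ref{thmsharp}. The assertion about almost all primes follows by Chebyshev's inequality. \qed

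\begin{notation}
The letter $\ve$ stands for a small positive number and $A$ for a large one, not always the same. Implied constants may depend on them and on $\phi$. We write $t\sim K$ for $K\le t<2K$, and $\sigma_\alpha(n)=\sum_{d\mid n}d^\alpha$.
\end{notation}

\section{Background and auxiliary lemmas}

\subsection{The predicted main term}\label{secP}
We take $P(t,q)$ to be the limit, as the four shifts tend to zero, of the six main terms in \cite[Theorem 1.7]{Wu}, with their Euler factors at $q$ retained. This is the main term for which \eqref{wu} is proved. It is even in $t$. We use two further properties, which follow by applying Cauchy's formula in the shifts. First, discarding the Euler factors at $q$ gives
\begin{equation}\label{P0}
P(t,q)=P^0_t(\log q)+O\big(q^{-1}(q+q|t|)^\ve\big),
\end{equation}
where $P_t^0$ is a quartic polynomial, independent of $q$, with coefficients $O(\log^4(2+|t|))$. Second, for $t\ge1$, Stirling's formula shows that each of $P(t,q)$ and $P_t^0(\log q)$ is a quartic polynomial in $\log t$ with coefficients $O(q^\ve)$, up to an error $O(t^{-1}(qt)^\ve)$.

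\subsection{The additive divisor problem}
The next result is \cite[Theorem 3]{Mot94}, with the hypergeometric kernel written as a Legendre function and the substitution $x=\sinh^2(\rho/2)$.

\begin{lemma}\label{lemMot}
For $W\in C_c^\infty(0,\infty)$ and an integer $l\ge1$,
\begin{align*}
\sum_{n\ge1}d(n)d(n+l)W(n/l)={}&\int_0^\infty m(x,l)W(x)dx\\
&+l^{\frac12}\int\lambda_f(l)L(\tfrac12,f)^2\Big(\int_0^\infty\K_f(\rho)W(x)dx\Big)df.
\end{align*}
Here $m(x,l)$ is a linear combination, with absolute coefficients, of the functions
\[
(\log x)^a(\log(1+x))^b\,\partial_\alpha^i\partial_\beta^j\big(l^\beta\sigma_{1+\alpha}(l)\big)\big|_{\alpha=\beta=0},\qquad a+b+i+j\le2.
\]
\end{lemma}

\subsection{Spectral mean values}
For $K\ge2$, the large sieve of Deshouillers and Iwaniec \cite[Theorem 2]{DI} states that
\begin{equation}\label{LS}
\int_{t_f\le K}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2df\ll(K^2+N^{1+\ve})\sum_{n\le N}|a_n|^2.
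\end{equation}
Together with the approximate functional equation, it gives the standard bound
\begin{equation}\label{L4}
\int_{t_f\le K}\big(1+L(\tfrac12,f)^4\big)df\ll K^{2+\ve}.
\end{equation}
We have $t_f^{-\ve}\ll\omega_f\ll t_f^\ve$ by \cite{Iwa,HL}, and $|\lambda_f(n)|\le d(n)n^{7/64}$ by \cite{KS}. By \eqref{L4} and convexity, $\kappa\le1$. Heath-Brown's bound $\int_0^K|\zeta(\frac12+ir)|^{12}dr\ll K^{2+\ve}$ \cite{HB78} (see \cite{dFP} for recent progress) controls the Eisenstein series, so
\begin{equation}\label{L6}
\int_{t_f\le K}L(\tfrac12,f)^6df\ll K^{2+\kappa+\ve},
\end{equation}
and the continuous part alone is $O(K^{2+\ve})$.

\subsection{A lower bound over the primes}

\begin{lemma}\label{lemlower}
There is an absolute constant $A_0\ge2$ such that, for $Y\ge2$, $Q\ge Y^{A_0}$ and any complex numbers $c_f$ indexed by cusp forms,
\[
\Big\|\sum_{t_f\le Y}c_f\lambda_f\Big\|_Q^2\gg\sum_{t_f\le Y}|c_f|^2.
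\]
\end{lemma}

\begin{proof}
We use two facts about the zeros $\beta+i\gamma$ of $L(s,f\times g)$ with $|\gamma|\le Y$, where $t_f,t_g\le Y$. First, they satisfy $\beta\le1-c/\log Y$. Apart from a possible real zero, this is the standard zero-free region \cite[Theorem 5.44]{IK}. The real zero is excluded by the appendix to \cite{HL} when $f=g$, and by \cite{RW} when $f\ne g$, since forms of level one are not dihedral and distinct ones are not twists of each other. Second, for fixed $f$ and $\sigma\ge\frac12$, the number of these zeros with $\beta\ge\sigma$, summed over all $g$, is $O(Y^{C(1-\sigma)})$. This is the log-free estimate of \cite{BTZ}, which is unconditional for $GL(2)$. The constants $c,C>0$ are absolute.

Fix a non-zero smooth function $0\le V\le1$ supported in $(1,2)$, and put
\[
\Gamma_{f,g}=\frac1Q\sum_q\lambda_f(q)\lambda_g(q)V(q/Q)\log q.
\]
Apply the explicit formula, and bound the higher prime powers by \cite{KS}. This gives
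\[
\Gamma_{f,g}-\mathbf 1_{f=g}\int V\ll\sum_{\beta\ge1/2,\ |\gamma|\le Y}Q^{\beta-1}+Y^{-8}+Q^{-\frac14}\log Y.
\]
There are $O(Y^2)$ forms $g$. By the two facts above and partial summation, if $A_0\ge2C$ the sum of the right side over $g$ is
\[
\ll e^{-cA_0/2}+Y^{-6}+Y^3Q^{-\frac14}.
\]
By enlarging $A_0$ we may assume that $Y$ exceeds any fixed constant, and that this sum is at most $\frac12\int V$. The symmetric matrix $(\Gamma_{f,g})$ then has all eigenvalues at least $\frac12\int V$, which proves the lemma.
\end{proof}

\section{The integral transforms and the proof of Theorem \ref{thmS}}

\subsection{The kernels}
We use the classical representations
\begin{align}
\LQ_{z-\frac12}(\cosh\rho)&=\int_\rho^\infty\frac{e^{-zu}\,du}{\sqrt{2\cosh u-2\cosh\rho}}\label{Qint}\\
&=\sqrt\pi\,\frac{\Gamma(z+\frac12)}{\Gamma(z+1)}e^{-(z+\frac12)\rho}\,{}_2F_1(\tfrac12,z+\tfrac12;z+1;e^{-2\rho}),\label{Qser}
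\end{align}
the first being valid for $\re z>-\frac12$. For real $r$, the kernel $\K_r$ is given by \eqref{Qint} with $\cos ru+\sin ru/\sinh\pi r$ in place of $e^{-zu}$. Hence, uniformly in $f$,
\begin{equation}\label{Kbound}
\K_f(\rho)\ll(1+\rho)e^{-\rho/2}\log(2+1/\rho).
\end{equation}
Moreover $\K_f$ is an eigenfunction of $\mathcal D=\partial_\rho^2+\coth\rho\,\partial_\rho$, with eigenvalue of modulus $\asymp t_f^2$. We also note that
\begin{equation}\label{xi}
\sinh\rho\,\sinh\frac{\xi(\rho)}2=1,\qquad\xi'(\rho)=-\frac2{\sinh\rho},\qquad e^{-\rho}=\tanh\frac{\xi(\rho)}4.
\end{equation}

\begin{lemma}\label{lemlog}
If $f$ is cuspidal and $t_f\rho\le1$, then $\K_f(\rho)=\log\frac1{t_f\rho}+O(1)$.
\end{lemma}

\begin{proof}
Use \eqref{Qint} with $z=\pm ir$ or $z=k-\frac12$, so that $|z|\asymp t_f$. On $[\rho,2/t_f]$ the integrand is $(u^2-\rho^2)^{-1/2}(1+O(t_fu))$, which gives the logarithm and an error $O(1)$. For $u\ge2/t_f$ the factor $(2\cosh u-2\cosh\rho)^{-1/2}$ is decreasing and $O(t_f)$, so this range contributes $O(1)$ by partial integration. The term with $\sin ru/\sinh\pi r\ll u$ also contributes $O(1)$.
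\end{proof}

\subsection{Bounds for the transform}
Let $\Phi\in\B(X,T)$ and $g(\rho)=\wh\Phi(\xi(\rho))$. Then $g$ vanishes for $\rho<2/X$. Put
\[
h_s(f)=\int_0^\infty\K_f(\rho)g(\rho)(\tfrac12\sinh\rho)^{-2s}d\rho,
\]
so that $h_0=h$. By \eqref{Kbound} and repeated integration by parts with $\mathcal D$, this is holomorphic for $\re s>-\frac14$, and locally uniformly there
\begin{equation}\label{decay}
h_s(f)\ll_{\Phi,A}t_f^{-A}.
\end{equation}

\begin{lemma}\label{lemh1}
For $\Phi\in\B(X,1)$ we have $h(f)\ll t_f^{-1}(1+t_f/X)^{-19}\log t_f$.
\end{lemma}

\begin{proof}
By \eqref{xi}, $g^{(j)}(\rho)\ll1+\rho^{-j}$ for $j\le20$. If $t_f\ge X$, we integrate by parts ten times with $\mathcal D$ and use \eqref{Kbound}, obtaining $O(t_f^{-20}X^{19}\log X)$. If $t_f<X$, we split $g$ smoothly at $\rho\asymp1/t_f$. The lower part contributes $O(t_f^{-1}\log t_f)$ by \eqref{Kbound}. So does the upper part, after one integration by parts with $\mathcal D$.
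\end{proof}

\begin{lemma}\label{lemh2}
For $\Phi=\Phi_{T,G}$ with $1\le G\le T$, we have
\[
h(f)\ll T^{\frac12}t_f^{-\frac32}(1+t_fG/T)^{-10}\log2T.
\]
\end{lemma}

\begin{proof}
Here $g$ is supported where $\xi\le1/G$, hence in $\rho\ge1$, and $g(\rho)\ll\min(T,e^\rho)$. In weight $2k$, \eqref{Qint} gives $\K_f(\rho)\ll e^{-k\rho}$, so $h(f)\ll e^{-k}$. For $|r|\le1$ the claim follows from \eqref{Kbound}.

Let $|r|>1$. For $z=\pm ir$ the coefficients of the hypergeometric series in \eqref{Qser} are at most $1$ in modulus, and the quotient of gamma functions is $O(|r|^{-1/2})$. Split the integral smoothly into pieces with $\rho=j+O(1)$, $j\ge1$, and put $U=Te^{-j}$. Only $U\ll T/G$ occurs. Each piece is a sum of two terms
\[
T^{\frac12}(|r|U)^{-\frac12}\int a(\rho)\sin(T\xi(\rho))e^{\pm ir\rho}d\rho,
\]
where $a$ is supported in an interval of bounded length and $a^{(n)}\ll_n1$. On that interval $-T\xi'\asymp T\xi''\asymp U$ and $T\xi^{(n)}\ll_nU$.

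If $U\le1$, partial integration bounds the integral by $O(U|r|^{-A})$. If $U>1$ and $U/|r|$ is sufficiently large or sufficiently small, it gives $O((U+|r|)^{-A})$. There remain $O(1)$ pieces with $U\asymp|r|$, which occur only when $|r|\ll T/G$. For these the second derivative test bounds the integral by $O(U^{-1/2})$. Summing over $j$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmS}}
The second bound follows from Lemma \ref{lemh2} and \eqref{L4} by dyadic summation. For the first, take complex numbers $a_q$, for $Q<q\le2Q$, with $\sum|a_q|^2=1$, and put $D(f)=\sum a_q\lambda_f(q)$. The Hecke relations give
\[
D(f)^2=\sum_{q,q'}a_qa_{q'}\lambda_f(qq')+\sum_qa_q^2.
\]
This is a linear form in the $\lambda_f(n)$, $n\le4Q^2$, whose coefficients have bounded $\ell^2$-norm. Thus \eqref{LS} gives $\int_{t_f\sim K}|D(f)|^4df\ll K^2+Q^{2+\ve}$. By H\"older's inequality, \eqref{L4} and Lemma \ref{lemh2},
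\[
\int_{t_f\sim K}|D(f)L(\tfrac12,f)^3h(f)|\,df\ll(KQT)^\ve(K+Q)^{\frac12}K^{\frac32}\cdot T^{\frac12}K^{-\frac32}(1+KG/T)^{-10}.
\]
Summing over dyadic $K$ we obtain $\sum a_qS_\Phi(q)\ll(QT)^\ve T^{1/2}(Q+T/G)^{1/2}$. The theorem follows by duality. \qed

\section{Off-diagonal terms and the proof of Theorem \ref{thmformula}}

\subsection{Initial treatment}
Let $\Phi\in\B(X,T)$. It is entire and decays rapidly in horizontal strips. With $w_\pm=\frac12+s\pm it$, define the entire function
\[
I(s)=\frac1{q-1}\sum_{\chi\ne\chi_0}\int_\R L(w_+,\chi)^2L(w_-,\overline\chi)^2\Phi(t)dt,
\qquad I(0)=\frac{q-2}{q-1}\int_\R M(t,q)\Phi(t)dt.
\]
For $\re s>\frac12$ we add the principal character, use orthogonality, and restore the terms with $q\mid m$ and $q\mid n$. This gives
\begin{equation}\label{I}
I(s)=\sum_{m\equiv n\ (q)}\frac{d(m)d(n)}{(mn)^{\frac12+s}}\wh\Phi\Big(\log\frac mn\Big)-\int_\R\zeta(w_+)^2\zeta(w_-)^2e_q(w_+,w_-)\Phi(t)dt,
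\end{equation}
where
\[
e_q(u,v)=\frac{(1-q^{-u})^2(1-q^{-v})^2}{q-1}+(2q^{-u}-q^{-2u})(2q^{-v}-q^{-2v}).
\]
We continue each part of \eqref{I} to a small disc $|s|\le\eta$, where $\eta\le\frac1{100}$ is chosen in terms of $\ve$. We then recover $I(0)$ as the mean value over the circle $|s|=\eta$.

For $\re s<\frac12$, the continuation of the last integral in \eqref{I} is the same integral plus multiples of the residues at $w_+=1$ and $w_-=1$. On the circle, $e_q$ and its first derivatives are $O(q^{-1+\ve})$ at these points. By Fourier inversion, $\Phi$ and $\Phi'$ are $O(X^{1+\ve}\|\wh\Phi\|_1)$ there. The mean value of this part is therefore
\begin{equation}\label{Z}
Z=\int_\R|\zeta(\tfrac12+it)|^4\Big(\frac5q+O(q^{-\frac32})\Big)\Phi(t)dt+O\big(q^{-1+\ve}X^{1+\ve}\|\wh\Phi\|_1\big).
\end{equation}
Since $\|\wh\Phi\|_1\ll T\log X$, we have $Z\ll XTq^{-1}(qXT)^\ve$.

The diagonal $m=n$ in \eqref{I} contributes $\wh\Phi(0)\zeta(1+2s)^4/\zeta(2+4s)$.

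\subsection{The off-diagonal terms}
The remaining terms are
\[
2\sum_{q\mid l,\ l\ge1}l^{-1-2s}\sum_nd(n)d(n+l)W_s(n/l),\qquad W_s(x)=\frac{\wh\Phi(\log(1+1/x))}{(x(1+x))^{\frac12+s}}.
\]
With $x=\sinh^2(\rho/2)$ we have $W_s(x)dx=g(\rho)(\frac12\sinh\rho)^{-2s}d\rho$. The function $W_s$ vanishes near $0$. For $\re s>\frac12$, Lemma \ref{lemMot} extends to it by a smooth partition of unity in $\rho$, the spectral expansions converging absolutely by the proof of \eqref{decay}.

Put $w=\frac12+2s$. The Hecke relations give $\sum_{q\mid l}\lambda_f(l)l^{-w}=q^{-w}(\lambda_f(q)-q^{-w})L(w,f)$. The spectral terms therefore contribute
\begin{equation}\label{spec}
2\int q^{-w}\big(\lambda_f(q)-q^{-w}\big)L(w,f)L(\tfrac12,f)^2h_s(f)\,df.
\end{equation}
Here and in Theorem \ref{thmformula} we absorb the factor $2$ into $S_\Phi$; this affects none of our estimates.

The cuspidal part of \eqref{spec} is holomorphic for $\re s>-\frac14$. In the continuous part, the poles $ir=\pm(1-w)$ cross the line of integration when $\re s$ passes $\frac14$. So its continuation to $\re s<\frac14$ is the same integral plus a constant multiple of
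\begin{equation}\label{res}
\frac{\zeta(1-2s)^2\zeta(2s)^2}{\zeta(2-4s)}\big(q^{-4s}+q^{-1}-q^{-1-4s}\big)\int_0^\infty\K_{i(\frac12-2s)}(\rho)\,g(\rho)(\tfrac12\sinh\rho)^{-2s}d\rho.
\end{equation}
The last integral converges for $0<\re s<\frac14$. The expression \eqref{spec} itself is holomorphic in the disc, and its mean value is $q^{-1/2}S_\Phi(q)-q^{-1}S_\Phi(1)$.

For the main term of Lemma \ref{lemMot} we use
\[
\sum_{q\mid l}\frac{\sigma_{1+\alpha}(l)}{l^u}=\big(q^{1+\alpha-u}+q^{-u}-q^{1+\alpha-2u}\big)\zeta(u)\zeta(u-1-\alpha),\qquad u=1+2s-\beta.
\]
Its contribution is thus a bounded number of terms
\begin{equation}\label{mainterm}
q^{b(s)}(\log q)^jF(s)\int_0^\infty(\log x)^{j_1}(\log(1+x))^{j_2}W_s(x)dx,
\end{equation}
where $b(s)\in\{-2s,-1-2s,-1-4s\}$ and $F$ is a fixed meromorphic function whose only pole in the disc is at $0$.

\subsection{The polar terms}
Change the variable to $\xi$ in \eqref{res} and \eqref{mainterm}. In \eqref{res}, also multiply the kernel by $s$ to remove its simple pole at $s=0$. Each integral takes the form
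\[
J(s)=\int_0^\infty\wh\Phi(\xi)k_s(\xi)d\xi,
\]
with $k_s$ holomorphic for $|s|\le\frac1{100}$ and independent of $q$ and $\Phi$. By \eqref{Qser}, \eqref{xi} and the logarithmic growth of $\LQ_\nu(\cosh\rho)$ as $\rho\to0$,
\[
k_s(\xi)=\xi^{as-1}p_s(\log\xi)+O(\xi^{-\frac12})\quad(\xi\le1),\qquad k_s(\xi)\ll e^{-\xi/4}\quad(\xi\ge1).
\]
Here $a\in\{2,4\}$, and $p_s$ is a polynomial of degree at most $2$ with holomorphic coefficients. We have $\wh\Phi(\xi)\ll T$ and $\wh\Phi(\xi)-\wh\Phi(0)\ll T\min(1,T\xi)$. On separating the term $\wh\Phi(0)\int_0^1\xi^{as-1}p_s(\log\xi)d\xi$, we see that $J$ continues to the disc with at most a pole of bounded order at $0$. We also get $J(s)\ll T^{1+\ve}$ on the circle.

Let $\mathcal U$ be the mean value of the diagonal together with those terms of \eqref{res} and \eqref{mainterm} that carry $q^{-2s}$ or $q^{-4s}$. By the residue theorem, $\mathcal U$ is a polynomial in $\log q$ whose coefficients depend only on $\Phi$. Let $\mathcal V$ be the mean value of the other terms of \eqref{res} and \eqref{mainterm}. Each has a factor $q^{-1}$, so $\mathcal V\ll Tq^{-1}(qT)^\ve$. We have shown that
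\begin{equation}\label{exact}
I(0)=q^{-\frac12}S_\Phi(q)-q^{-1}S_\Phi(1)+\mathcal U+\mathcal V-Z.
\end{equation}

Fix $\Phi$ and let $q\to\infty$. By \eqref{decay}, $S_\Phi(q)\ll_\Phi q^{7/64}$, so $I(0)=\mathcal U+o(1)$. On the other hand \eqref{wu}, \eqref{EPhi} and \eqref{P0} give $I(0)=\int P_t^0(\log q)\Phi(t)dt+o(1)$. Two polynomials in $\log q$ that differ by $o(1)$ are equal. Hence, for every $q$,
\begin{equation}\label{U}
\mathcal U=\int_\R P_t^0(\log q)\Phi(t)dt.
\end{equation}
Now \eqref{formula} follows from \eqref{exact}, \eqref{P0} and the bounds for $\mathcal V$ and $Z$.

\subsection{The refined error term}
Let $\Phi=\Phi_{T,G}$. Call a quantity \emph{regular} if it equals
\[
TR_q(\log T)+O\big((G+Tq^{-\frac32})(qT)^\ve\big),
\]
where $R_q$ is a polynomial of absolutely bounded degree that is independent of $T$ and $G$. Note that $T^{2/3}q^{-1}\le1+Tq^{-3/2}$, and that for fixed $j$
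\[
\int_\R\Phi(t)(\log|t|)^jdt=2\int_0^T(\log t)^jdt+O(GT^\ve).
\]
By Section \ref{secP} and \eqref{U}, both $\mathcal U$ and $\int P(t,q)\Phi(t)dt$ are regular. So is $Z$, by \eqref{Z}, \eqref{zav} and $\|\wh\Phi\|_1\ll\log2T$.

To treat $\mathcal V$, recall that $\wh\Phi$ is supported in $[-1,1]$ and is $O(\min(T,1/|\xi|))$. The remainder in $k_s$ thus contributes $O(T^{1/2})$ to $J(s)$. For the leading term we use
\[
\int_0^\infty\wh\Phi(\xi)\xi^{z-1}d\xi=\Gamma(z)\cos\frac{\pi z}2\int_\R\Phi(t)|t|^{-z}dt\qquad(0<\re z<1)
\]
and its derivatives in $z$, continued to $z=as$. Taking the mean over the circle gives
\[
\mathcal V=\int_\R\Phi(t)\widetilde R_q(\log|t|)dt+O(T^{\frac12}q^{-1+\ve}),
\]
where the polynomial $\widetilde R_q$ depends only on $q$ and has bounded degree and coefficients. Hence $\mathcal V$ is regular too. By \eqref{exact}, there is a polynomial $R_q$ as above with
\begin{equation}\label{withR}
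\frac{q-2}{q-1}\E(\Phi,q)-q^{-\frac12}S_\Phi(q)+q^{-1}S_\Phi(1)=TR_q(\log T)+O\big((G+Tq^{-\frac32})(qT)^\ve\big).
\end{equation}

It remains to bound $R_q$. Apply \eqref{withR} with $q^{100}\le T\le q^{200}$ and $G=T^{2/3}$. By \eqref{wu} and \eqref{EPhi}, $\E(\Phi,q)\ll T^{15/16+\ve}$. The two spectral terms are $O(T^{2/3+\ve})$ by the second bound of Theorem \ref{thmS}. Therefore
\[
R_q(y\log q)\ll q^{-\frac32+\ve}\qquad(100\le y\le200).
\]
Since the degree is bounded, Lagrange interpolation extends this to $0\le y\le200$. Inserting it in \eqref{withR} proves \eqref{refined}. \qed

\section{Proof of Theorem \ref{thmsixth} and Corollary \ref{cor}}

Let $\Phi\in\B(X,1)$ with $X\le Q^{1/2}$. Lemma \ref{lemh1} and \eqref{L4} give $S_\Phi(1)\ll X^{1+\ve}$. So for $Q<q\le2Q$, Theorem \ref{thmformula} becomes
\begin{equation}\label{small}
\frac{q-2}{q-1}\,q^{\frac12}\E(\Phi,q)=S_\Phi(q)+O(XQ^{-\frac12+\ve}).
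\end{equation}

\subsection{The upper bound}
Let $S^{(K)}$ be the part of $S_\Phi$ with $t_f\sim K$. The dual form of \eqref{LS}, with \eqref{L6} and Lemma \ref{lemh1}, gives
\begin{equation}\label{SK}
\|S^{(K)}\|_Q^2\ll(KQ)^\ve\Big(1+\frac{K^2}Q\Big)K^\kappa\Big(1+\frac KX\Big)^{-38}.
\end{equation}
The same bound holds for the cuspidal part alone, and it holds for the continuous part with $0$ in place of $\kappa$. Summing over dyadic $K$ gives $\|S_\Phi\|_Q\ll Q^\ve X^{\kappa/2}$. By \eqref{small} with $X=Q^\lambda$, this proves the upper bound in Theorem \ref{thmsixth}.

\subsection{The lower bound}
Fix a non-zero smooth function $v\ge0$ supported in $[4,8]$. For $X\ge16$, define the even function $\Psi_X$ by
\[
\wh\Psi_X(\pm\xi(\rho))=v(X\rho).
\]
By \eqref{xi}, $\wh\Psi_X$ has bounded derivatives of each order, and it is supported on two intervals of bounded length inside $[-2\log X,2\log X]$. Hence
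\begin{equation}\label{Psi}
\Psi_X(t)\ll_A(1+|t|)^{-A},\qquad\Psi_X'(t)\ll_A(1+|t|)^{-A}\log X.
\end{equation}
After scaling $v$, we have $\Psi_X\in\B(X,1)$. By Lemma \ref{lemlog}, there is an absolute $c>0$ such that the transform of $\Psi_X$ satisfies
\begin{equation}\label{hlow}
h(f)\gg X^{-1}\qquad\text{for all cusp forms with }t_f\le cX.
\end{equation}

Put $Y=Q^{1/A_0}$ and $\lambda_0=1/(2A_0)$, and suppose that $X\le Q^{\lambda_0}=Y^{1/2}$. By \eqref{SK} and $\kappa\le1$, the cusp forms with $t_f>Y$ contribute $o(1)$ to $\|S_{\Psi_X}\|_Q$. The error term in \eqref{small} is also $o(1)$. Write $S^{\mathrm{Eis}}$ for the continuous part of $S_{\Psi_X}$. Lemma \ref{lemlower} now gives
\begin{equation}\label{low}
\sum_{t_f\le Y}\omega_f^2L(\tfrac12,f)^6h(f)^2\ll Q\|\E(\Psi_X,\cdot)\|_Q^2+\|S^{\mathrm{Eis}}\|_Q^2+o(1).
\end{equation}
We have $\|S^{\mathrm{Eis}}\|_Q\ll Q^\ve$ by the remark after \eqref{SK}. Using \eqref{hlow}, we conclude that
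\begin{equation}\label{transfer}
X^{-2}\sum_{t_f\le cX}L(\tfrac12,f)^6\ll Q^\ve\big(Q\|\E(\Psi_X,\cdot)\|_Q^2+1\big).
\end{equation}

Fix $0<\lambda\le\lambda_0$. If $\kappa>0$, the left side of \eqref{transfer} exceeds $X^{\kappa-\ve}$ for arbitrarily large $X$. Taking $Q=X^{1/\lambda}$ gives equality in Theorem \ref{thmsixth}.

If $\kappa=0$, choose $X$ to be a large constant. The cusp form of weight $12$ has non-zero central value, so the left side of \eqref{low} is $\gg1$. Also $S^{\mathrm{Eis}}(q)\to0$ by the Riemann--Lebesgue lemma. Thus $\|\E(\Psi_X,\cdot)\|_Q\gg Q^{-1/2}$ for large $Q$. Since $\Psi_X\in\B(Q^\lambda,1)$, equality holds in this case as well. This proves Theorem \ref{thmsixth}.

Finally, under the hypothesis of Corollary \ref{cor}, Minkowski's inequality with \eqref{EPhi} and \eqref{Psi} gives $\|\E(\Psi_X,\cdot)\|_Q\ll Q^{-1/2+\ve}$ for $X=Q^{\lambda_0}$. Then \eqref{transfer} shows that $\kappa=0$. \qed

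\end{document}
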